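# Localized Black Holes with a Regular Bulk in Braneworlds with Induced Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Apart from black strings, the known exact black holes on a 3-brane with induced gravity are solutions on the brane only. They are obtained from a closure assumption such as $g_{tt}=-g_{rr}^{-1}$. We make no such assumption and prove the existence of static solutions of the full non-linear bulk and junction equations, with a compact regular horizon and no singularity outside it. One family is asymptotically flat and exists whenever the horizon radius $r_0$ is large enough compared with the crossover scale $r_c$. A second family is asymptotically anti-de Sitter and exists for an open set of couplings $(r_c,\Lambda_4,\Lambda_5)$. Both are locally unique. For the first family we compute the brane metric to second order in $r_c/r_0$, with a bound on the error. We find $-g_{tt}g_{rr}=1-r_c^2r_0^2/4r^4+\dots$, so these black holes lie outside the known class.

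## 1. Introduction

In a braneworld, matter is tied to a four-dimensional hypersurface, while gravity propagates in a five-dimensional bulk. The brane may carry a tension [2, 3], and it may carry its own Einstein–Hilbert term [4]. The second possibility, induced gravity, introduces a crossover length $r_c$ and makes the junction conditions second order in derivatives. A long-standing question is whether such theories contain black holes localized on the brane.

One way to attack the question is to work on the brane alone. The effective equations [5] contain the electric part of the bulk Weyl tensor, so an extra assumption is needed to close them. Kofinas, Papantonopoulos and Zamarias [1] imposed $g_{tt}=-g_{rr}^{-1}$ and found the static spherical solutions with this property, generalizing the tidal-charge metric of [6]. They pointed out that these metrics need not be embeddable in a regular bulk, and left that problem open. Gabadadze and Iglesias [7] studied the same class for vanishing cosmological constants and argued, without proof, that a non-singular bulk should exist. Gannouji [8] expressed the brane metric through hypergeometric functions and examined its perturbations.

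The other way is to solve the bulk equations. Black strings [9] are exact but not localized. Exact localized solutions are known on a 2-brane [10]. For a 3-brane with tension there are perturbative constructions [11] and numerical solutions [12], as well as numerical doubts about existence [13]. With induced gravity there are approximate solutions, and a five-dimensional black hole geometry is expected beyond the crossover scale [14]. We know of no proof that a localized black hole with a regular vacuum bulk exists on a 3-brane with non-zero tension or non-zero induced term.

In the present paper we give such a proof in two cases. In the first, both cosmological constants vanish and $r_c/r_0$ is small. In the second, $\Lambda_5<0$, the crossover scale and the tension are small, and $r_0$ is arbitrary except for one value. The solutions are exact, and we prove that they are locally unique. Regularity of the bulk then fixes the Weyl term which had to be assumed in [1]. In the first case we compute it and find that the assumption fails at order $r_c^2$.

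We deform a Riemannian black hole that has no zero modes, a strategy used without branes in [15]. The bulk gauge is of DeTurck type, as in [16], where branes with pure tension were also treated. The absence of static perturbations of our starting metric is due to Ishibashi and Kodama [17]; we include a short proof adapted to our function spaces. The new difficulty is that the induced term is a singular perturbation, since the small parameter multiplies the highest derivative on the brane. We overcome it with boundary conditions whose linearization has an inverse bounded uniformly in $r_c$.

Section 2 contains the field equations and the notation. In section 3 we turn the equations into an elliptic system and solve it near any sufficiently good approximate solution. In section 4 we construct the two families and compare them with the solutions of [1]. Section 5 states what remains open.

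## 2. Induced Gravity Equations in the Bulk and on the Brane

Let $\Sigma$ be a 3-brane with induced metric $\gamma_{\mu\nu}$ in a $\mathbf Z_2$-symmetric spacetime with metric $g_{AB}$. The connections are $D$ and $\nabla$, and the Ricci tensors are $\mathcal R_{\mu\nu}$ and $R_{AB}$. In the absence of matter the action of [1] is

$$S=\frac1{2\kappa_5^2}\int\sqrt{-g}\,(R-2\Lambda_5)\,d^5x+\frac1{2\kappa_4^2}\int_\Sigma\sqrt{-\gamma}\,(\mathcal R-2\Lambda_4)\,d^4x .\tag{1}$$

We put

$$r_c=\frac{\kappa_5^2}{\kappa_4^2},\qquad \epsilon=\frac{r_c}2\ge0,\qquad \sigma=\frac{r_c\Lambda_4}6,\qquad \Lambda_5=-6k^2,\quad k\ge0 .\tag{2}$$

The parameter $\sigma$ is proportional to the tension. The limiting case $\epsilon=0$, $\sigma\neq0$ is allowed.

It suffices to consider one half $M$ of the bulk, with boundary $\Sigma$. Let $n$ be the unit normal pointing into $M$, and let $K_{\mu\nu}=\nabla_\mu n_\nu$. The field equations are

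$$R_{AB}=-4k^2g_{AB}\quad\text{in }M,\tag{3}$$

$$K_{\mu\nu}=\epsilon\Big(\mathcal R_{\mu\nu}-\frac16\mathcal R\gamma_{\mu\nu}\Big)-\sigma\gamma_{\mu\nu}\quad\text{on }\Sigma .\tag{4}$$

For an arbitrary metric, the tensor $E_{AB}=R_{AB}-\frac12Rg_{AB}+\Lambda_5g_{AB}$ satisfies the Gauss and Codazzi identities

$$2E_{nn}=Q-\mathcal R,\qquad E_{n\nu}=D^\mu(K_{\mu\nu}-K\gamma_{\mu\nu}),\qquad Q\equiv K^2-K_{\mu\nu}K^{\mu\nu}-12k^2 .\tag{5}$$

A static spherical brane has the line element

$$ds_{(4)}^2=-B(r)dt^2+A(r)dr^2+r^2d\Omega_2^2 .\tag{6}$$

The metrics of [1] solve $Q=\mathcal R$, with $K_{\mu\nu}$ given by (4), under the assumption $AB=1$. Here we solve all of (3) and (4).

We work in imaginary time $\tau$ and start from half of the Schwarzschild–Tangherlini(–AdS) metric,

$$g_0=f\,d\tau^2+\frac{d\rho^2}f+\rho^2(d\chi^2+\cos^2\!\chi\,d\Omega_2^2),\qquad f=1+k^2\rho^2-\frac{\mu_0}{\rho^2}.\tag{7}$$

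Here $\rho\ge r_0$, $0\le\chi\le\pi/2$ and $\mu_0=r_0^2(1+k^2r_0^2)$. The metric is smooth at $\rho=r_0$ when $\tau$ has period $1/T$, where

$$T=\frac{1+2k^2r_0^2}{2\pi r_0}.\tag{8}$$

So $M$ is the product of $\mathbb R^2$ with a three-dimensional hemisphere, and $\Sigma=\{\chi=0\}$ is totally geodesic. The metric $g_0$ solves (3). It solves (4) only for $\epsilon=\sigma=0$.

We call a tensor *invariant* if it is preserved by the group $O(2)\times O(3)$ acting on the $\tau$-circle and the two-sphere. An invariant metric has the form $N^2d\tau^2+g_{(4)}$. If it is regular on $M$ and solves (3) and (4), then $-N^2dt^2+g_{(4)}$ is a static Lorentzian solution. This solution has a regular non-degenerate horizon at $\rho=r_0$, of temperature $T$ with respect to $\partial_t$. After doubling, the horizon is a three-sphere which meets the brane in a two-sphere.

From now on we assume that $2k^2r_0^2\ne1$, and that $\sigma=0$ if $k=0$. We use units with $r_0=1$, restoring $r_0$ in the results. Define a length scale $\lambda$ and a decay rate $\delta$ by

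$$(\lambda,\delta)=(\rho,\tfrac32)\ \text{ if }k=0,\qquad(\lambda,\delta)=(1,\tfrac{10}3)\ \text{ if }k>0 .\tag{9}$$

For an invariant tensor $u$ on $M$ or $\Sigma$ we use the weighted Hölder norms

$$|u|_{m,j}=\sup_p\ \rho(p)^\delta\,\lambda(p)^j\,\|u\|_{C^{m,1/2}(p)} .\tag{10}$$

The local norm is that of the $g_0$-orthonormal components on a ball around $p$, of radius a small fixed multiple of $\lambda(p)$, rescaled to unit size. For $k=0$ and large $\rho$ the $\tau$-circle is first unwrapped. The rescaled balls have uniformly bounded geometry. Finiteness of (10) implies $\nabla^iu=O(\rho^{-\delta}\lambda^{-i-j})$ for $i\le m$.

We fix any integer $m\ge4$ and write $\theta=\epsilon+|\sigma|$. Constants $C$ may depend on $k$ and $m$, but never on $\epsilon$ or $\sigma$.

## 3. A Closed Elliptic System for Static Black Holes

### a. Gauge-fixed equations

Let $\bar g$ be a smooth invariant metric, to be chosen in section 4, such that

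$$|\mathring\nabla^i(\bar g-g_0)|\le C_i\,\theta\,\lambda^{-i}\qquad\text{for all }i\ge0 .\tag{11}$$

A ring marks the connections of $g_0$. We look for $g=\bar g+h$ with $h$ invariant. Components and traces of $h$ refer to $g_0$, and $h_\parallel$ denotes the tangential part $h_{\mu\nu}$ on $\Sigma$. Define

$$V_B=\mathring\nabla^Ah_{AB}-\tfrac12\mathring\nabla_Bh^A_A,\qquad W_\nu=\mathring D^\mu h_{\mu\nu}-\tfrac12\mathring D_\nu h^\mu_\mu,\qquad Z_\mu=h_{n\mu}+\epsilon W_\mu .\tag{12}$$

We shall solve $\mathcal F(h)=0$, where $\mathcal F$ has one bulk component and three boundary components:

$$\begin{aligned}
\mathcal F_1&=2\big(R_{AB}+4k^2g_{AB}-\nabla_{(A}V_{B)}\big),\\
\mathcal F_2&=2\big(K_{\mu\nu}-\epsilon\mathcal R_{\mu\nu}+\tfrac\epsilon6Q\gamma_{\mu\nu}+\sigma\gamma_{\mu\nu}+\mathring D_{(\mu}Z_{\nu)}\big),\\
\mathcal F_3&=Z_\mu,\\
\mathcal F_4&=2V_n+\epsilon(\mathcal R-Q).
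\end{aligned}\tag{13}$$

In $\mathcal F_2$ the scalar curvature of (4) has been replaced by $Q$. The Gauss identity is used in a similar way to isolate the brane-bending mode in [18]. The condition $Z_\mu=0$ makes the linearized junction condition diagonal. The form of $\mathcal F_4$ will give the identity that forces $V=0$.

The unknown $h$ lies in the Banach space $\mathcal X^m_\epsilon$, and $\mathcal F$ takes values in $\mathcal Y^m$. These are the spaces of invariant tensors with norms

$$\begin{aligned}
\|h\|&=|h|_{m,0}+\epsilon\,|h_\parallel|_{m+1,-1},\\
\|(F_1,F_2,F_3,F_4)\|&=|F_1|_{m-2,2}+|F_2|_{m-1,1}+|F_3|_{m,0}+|F_4|_{m-1,1}.
\end{aligned}\tag{14}$$

For $\epsilon=0$ the second term of $\|h\|$ is omitted.

At $g_0$ one has $\delta K_{\mu\nu}=\frac12\nabla_nh_{\mu\nu}-D_{(\mu}h_{\nu)n}$. Up to undifferentiated terms, one also has $\delta\mathcal R_{\mu\nu}=-\frac12D^2h_{\mu\nu}+D_{(\mu}W_{\nu)}$. Linearize (13) at $g_0$, and drop the undifferentiated terms that carry a factor $\epsilon$ or $\sigma$. The result, with all derivatives and curvatures those of $g_0$, is

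$$\mathcal L_\epsilon h=\begin{pmatrix}
Lh\equiv-\nabla^2h_{AB}-2R_{ACBD}h^{CD}\\
(\nabla_n+\epsilon D^2)h_{\mu\nu}\\
h_{n\mu}+\epsilon W_\mu\\
\nabla_n(h_{nn}-h^\mu_\mu)+2D^\mu h_{n\mu}+\epsilon\big(D^\mu W_\mu-\frac12D^2h^\mu_\mu\big)
\end{pmatrix}.\tag{15}$$

The difference $\mathcal F'(h)-\mathcal L_\epsilon$ consists of the dropped terms and of terms whose coefficients vanish at $g=g_0$. These are estimated on each rescaled ball, where the Hölder spaces are algebras. The only non-linear boundary terms with second derivatives come from $\epsilon\mathcal R_{\mu\nu}$ and $\epsilon\mathcal R$. They are linear in $\epsilon\mathring D\mathring D\gamma$, so they are controlled by the second term of $\|h\|$. Hence, for small $\theta$ and $\|h\|$,

$$\|\mathcal F'(h)-\mathcal L_\epsilon\|_{\mathcal X_\epsilon^m\to\mathcal Y^m}\le C(\theta+\|h\|).\tag{16}$$

### b. The linear problem without the induced term

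In this subsection and the next, all operations refer to $g_0$. The homogeneous boundary conditions of $\mathcal L_0$ are

$$\nabla_nh_{\mu\nu}=0,\qquad h_{n\mu}=0,\qquad\nabla_nh_{nn}=0 .$$

They are the conditions for $h$ to extend by reflection to a $C^1$ tensor on the double $\mathbb R^2\times S^3$. Inhomogeneous boundary data can be removed by subtracting a tensor with the required boundary values and normal derivatives.

We first show that $\mathcal L_0$ has index zero. The curvature of (7) obeys $2R_{ACBD}h^{AB}h^{CD}\le w|h|^2$ with $w=2k^2+C\rho^{-4}$. Moreover,

$$-\nabla^2\rho^{-\delta}=\delta\Big[(4-\delta)k^2+\frac{2-\delta}{\rho^2}+\frac{\delta\,\mu_0}{\rho^4}\Big]\rho^{-\delta}.\tag{17}$$

For $k=0$ we have $\delta(2-\delta)=3/4>0$, and for $k>0$ we have $\delta(4-\delta)=20/9>2$. So there are $c>0$ and a smooth compactly supported $\varphi(\rho)\ge0$ with

$$(-\nabla^2-w+\varphi)\rho^{-\delta}\ge c\,\lambda^{-2}\rho^{-\delta}.$$

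The same inequality holds for a slightly smaller exponent.

Kato's inequality gives $(-\nabla^2-w+\varphi)|h|\le|(L+\varphi)h|$. Reflect a given source $F_1$ to the double, and solve $(L+\varphi)h=F_1$ on $\{\rho\le\rho_1\}$ with $h=0$ at $\rho=\rho_1$. By the maximum principle this problem is uniquely solvable, and $|h|\le C|F_1|_{0,2}\,\rho^{-\delta}$ independently of $\rho_1$. A subsequence converges to a global solution as $\rho_1\to\infty$.

Comparison with the smaller exponent shows that this solution is unique, so it has the symmetries of the source. Its frame components satisfy Dirichlet or Neumann conditions on $\Sigma$ and are coupled only through lower-order terms. The scalar Schauder estimates [19] therefore put it in $\mathcal X_0^m$. Thus $\mathcal L_0$ becomes invertible when $L$ is replaced by $L+\varphi$. Multiplication by $\varphi$ is a compact operator, so $\mathcal L_0$ is Fredholm of index zero.

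Now let $\mathcal L_0h=0$. The reflected tensor is smooth on the double, and its derivatives of every order have the decay described by (10). The linearized Bianchi identity gives $(\nabla^2-4k^2)V=0$. Since $V$ decays, it vanishes by the maximum principle. Hence $h$ solves the linearized Einstein equations.

Expand $h$ in harmonics on $S^3$; each term is again in the kernel. Vector and tensor harmonics contain no $SO(3)$-invariant element, and the reflection excludes odd degrees. Only the perturbations built from scalar harmonics $Y$ of degree $l=0,2,4,\dots$ remain.

**Case $l=0$.** For a metric $N^2d\tau^2+ds^2+\varrho^2d\Omega_3^2$ depending only on $s$, Birkhoff's theorem says that

$$\hat\mu=\varrho^2(1+k^2\varrho^2-|d\varrho|^2),\qquad \hat c=N/|d\varrho|$$

are constant. Their first variations are constant for a linearized solution. The decay of $h$ gives $\delta\hat c=0$.

Regularity at the horizon $\varrho=\varrho_h$ requires $\hat c\,(1+2k^2\varrho_h^2)/\varrho_h=2\pi T$, and $T$ is fixed. Since $2k^2r_0^2\neq1$, this gives $\delta\varrho_h=0$, and then $\delta\hat\mu=0$. Therefore $h=\pounds_\xi g_0$ off the horizon, with $\xi=\delta\varrho\,\partial_\rho$. The length of $\xi$ tends to zero at the horizon and at infinity. The condition $V=0$ reads $(\nabla^2-4k^2)\xi=0$, so $\xi=0$.

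**Case $l\ge2$.** Let $i,j$ be indices on $S^3$. Write $h_{\rho i}=h_1Y_{;i}$, and let $h_2$ be the coefficient of the trace-free part of $Y_{;ij}$ in $h_{ij}$. Both are removed by subtracting $\pounds_\xi g_0$, where

$$\xi_i=\tfrac12h_2Y_{;i},\qquad \xi_\rho=\big[h_1-\tfrac12\rho^2\partial_\rho(h_2/\rho^2)\big]Y .\tag{18}$$

This vector is smooth at the horizon, because $h_2$ and $h_1d\rho$ are smooth on the $(\tau,\rho)$ plane. It tends to zero at infinity. The remainder $h-\pounds_\xi g_0$ is $O(\rho^{-3/2})$ for $k=0$ and $O(\rho^{-4/3})$ for $k>0$.

Write a static metric as $e^{2U}d\tau^2+e^{-U}\tilde g$. Equation (3) becomes

$$\mathrm{Ric}(\tilde g)=\tfrac32\,dU\otimes dU-6k^2e^{-U}\tilde g,\qquad\tilde\nabla^2U=4k^2e^{-U}.\tag{19}$$

The background has $U=\frac12\ln f$ and $\tilde g=a^2(d\eta^2+d\Omega_3^2)$, with $a^2=\rho^2\sqrt f$ and $d\eta=d\rho/(\rho\sqrt f)$. Let a prime denote $d/d\eta$, and put $\mathcal H=a'/a$. Then

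$$a^2U'=k^2\rho^4+\mu_0>0,\qquad U''+2\mathcal HU'=4k^2\rho^2 .\tag{20}$$

We describe the remainder with the variables of cosmological perturbation theory [20]:

$$\delta U=\upsilon Y,\qquad\tilde g=a^2\big[(1+2\Phi Y)d\eta^2+(1-2\Psi Y)d\Omega_3^2\big].$$

The functions $\upsilon,\Phi,\Psi$ are bounded at the horizon and decay like the remainder. The trace-free angular part of (19) gives $\Psi=\Phi$.

Put $\nu=(l-1)(l+3)>0$. The surfaces of constant $\eta$ are umbilic, with principal curvature $a^{-1}[\mathcal H-(\Phi'+\mathcal H\Phi)Y]$ and scalar curvature $a^{-2}(6-4\nu\Phi Y)$. Their Codazzi and Gauss equations are therefore

$$\begin{aligned}
\Phi'+\mathcal H\Phi&=\tfrac34U'\upsilon,\\
-12\mathcal H(\Phi'+\mathcal H\Phi)+4\nu\Phi&=3U'\upsilon'-3U'^2\Phi-12k^2\rho^2\upsilon .
\end{aligned}\tag{21}$$

Set $P=a\Phi$ and $\Pi=a\upsilon/U'$. Using (20), we obtain

$$P'=\tfrac34U'^2\,\Pi,\qquad\Pi'=\Big(1+\frac{4\nu}{3U'^2}\Big)P .\tag{22}$$

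Hence $(P\Pi)'$ is a positive definite quadratic form in $P$ and $\Pi$.

The product $P\Pi=\rho^4f\,\Phi\upsilon/(k^2\rho^4+\mu_0)$ vanishes at the horizon. For $k>0$ it is $O(\rho^{-2/3})$ at infinity. For $k=0$ we have $P\to0$, and the first equation of (22) gives $dP/d\rho=O(\rho^{-7/2})$. Then $P=O(\rho^{-5/2})$, while $\Pi=O(\rho^{3/2})$, so again $P\Pi\to0$. It follows that $P=\Pi=0$. Thus $h=\pounds_\xi g_0$, and $V=0$ forces $\xi=0$ as before.

*The operator $\mathcal L_0:\mathcal X_0^m\to\mathcal Y^m$ is therefore an isomorphism for every $m\ge4$.*

### c. The linear problem with the induced term

The difference $\mathcal L_\epsilon-\mathcal L_0$ is small only on tensors with one more derivative. Since $\lambda\ge1$,

$$\epsilon|h_\parallel|_{m+1,-1}+\|(\mathcal L_\epsilon-\mathcal L_0)h\|_{\mathcal Y^m}\le C\epsilon\,|h|_{m+1,0}.\tag{23}$$

Short wavelengths must therefore be treated separately. We begin with a scalar problem on the flat half-space $x\in\mathbb R^4$, $y\ge0$, for any $\epsilon'>0$:

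$$(1-\partial_x^2-\partial_y^2)u=F,\qquad\big[\partial_y+\epsilon'(\partial_x^2-1)\big]u\big|_{y=0}=b .\tag{24}$$

We use the following classical facts [19]. The operator $1-\partial^2$ has a unique bounded solution on the whole space, and on a half-space with Dirichlet or Neumann data. In Hölder norms the solution gains two derivatives over the source, one over Neumann data and none over Dirichlet data.

Subtracting the solution with zero Dirichlet data reduces (24) to the case $F=0$. Let $u_0$ solve the same bulk equation with $\partial_yu_0=b$ at $y=0$, and set

$$u(x,y)=\int_0^\infty e^{-s}\,u_0(x,y+\epsilon's)\,ds .\tag{25}$$

Then $u$ solves the bulk equation, and $u-\epsilon'\partial_yu=u_0$. Differentiating this relation in $y$ and using $\partial_y^2u=(1-\partial_x^2)u$ gives the boundary condition. Conversely, if $F=b=0$, then $u-\epsilon'\partial_yu$ has zero Neumann data and vanishes. So $u\propto e^{y/\epsilon'}$, and boundedness gives $u=0$.

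The average (25) does not increase Hölder norms. On the boundary, the equation $\epsilon'(1-\partial_x^2)u=\partial_yu-b$ supplies one further derivative. Hence

$$\|u\|_{C^{m,1/2}}+\epsilon'\|u|_{y=0}\|_{C^{m+1,1/2}}\le C\big(\|F\|_{C^{m-2,1/2}}+\|b\|_{C^{m-1,1/2}}\big),\tag{26}$$

with $C$ independent of $\epsilon'$.

Consider next the flat version of (15), with the two mass terms of (24) added. This system is triangular:

1. Each $h_{\mu\nu}$ solves a problem of the form (24).
2. Each $h_{n\mu}$ then solves a Dirichlet problem. Its data contain $\epsilon'W_\mu$, which (26) bounds in $C^{m,1/2}$.
3. Finally, $h_{nn}$ solves a Neumann problem whose data are now bounded in $C^{m-1,1/2}$.

The flat operator thus has an inverse bounded uniformly in $\epsilon'$, in the unweighted versions of the norms (14).

Cover $M$ with bounded overlap by balls and half-balls $\mathcal O_p$, of radius comparable to $\ell\lambda(p)$, where $\ell$ is a small constant. For $k=0$ and large $\rho$, use instead products of the $\tau$-line with four-dimensional balls or half-balls, and take everything independent of $\tau$. In the half-balls use Gaussian normal coordinates and an adapted orthonormal frame, parallel along the normal geodesics.

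Rescale each patch to unit size, which replaces $\epsilon$ by $\epsilon'=\epsilon/(\ell\lambda(p))$. The coefficients of the derivatives displayed in (15) then differ from their flat values by $O(\ell)$ in every $C^j$ norm. Extend these differences with a cutoff and add them to the flat operator. This gives an operator $\mathcal M_p$ within $O(\ell)$ of the flat one, uniformly in $p$ and $\epsilon'$. In interior patches the flat operator is simply $1-\partial^2$. We fix $\ell$ so small that all $\mathcal M_p$ are uniformly invertible, at both orders $m$ and $m+1$.

Let $\psi$ be a cutoff supported in $\mathcal O_p$. The operators $\mathcal L_\epsilon\psi-\psi\mathcal M_p$ and $\mathcal M_p\psi-\psi\mathcal L_\epsilon$ contain only the following terms:

- $h$ and $\partial h$ in the first component;
- $h$, $\epsilon'h_\parallel$ and $\epsilon'\partial_xh_\parallel$ in the second and fourth;
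- $\epsilon'h_\parallel$ in the third.

They therefore map $\mathcal X^m_\epsilon$ into the smoother space $\mathcal Y^{m+1}$, with uniform bounds.

Take a partition of unity $\psi_p$, and cutoffs $\tilde\psi_p$ in $\mathcal O_p$ with $\tilde\psi_p\psi_p=\psi_p$, all uniformly smooth after rescaling. Let $\mathcal B$ be the average of $\sum_p\tilde\psi_p\mathcal M_p^{-1}\psi_p$ over $O(2)\times O(3)$. Then $\mathcal L_\epsilon\mathcal B=1+\mathcal S$, where $\mathcal B:\mathcal Y^m\to\mathcal X^m_\epsilon$ and $\mathcal S:\mathcal Y^m\to\mathcal Y^{m+1}$ are uniformly bounded. By section 3b at order $m+1$ and by (23),

$$\mathcal L_\epsilon\big(\mathcal B-\mathcal L_0^{-1}\mathcal S\big)=1-(\mathcal L_\epsilon-\mathcal L_0)\mathcal L_0^{-1}\mathcal S=1+O(\epsilon).$$

For small $\epsilon$, a geometric series now gives a uniformly bounded right inverse of $\mathcal L_\epsilon$.

Finally, suppose $\mathcal L_\epsilon h=0$. Then each $\mathcal M_p(\psi_ph)$ has the regularity of $\mathcal Y^{m+1}$, and inverting $\mathcal M_p$ at order $m+1$ gives $|h|_{m+1,0}\le C\|h\|$. By (23),

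$$\|h\|\le C\|\mathcal L_0h\|+C\epsilon|h|_{m+1,0}\le C\epsilon\|h\|,$$

so $h=0$ for small $\epsilon$.

*For all small $\epsilon\ge0$, the operator $\mathcal L_\epsilon:\mathcal X^m_\epsilon\to\mathcal Y^m$ is therefore invertible, and its inverse is bounded independently of $\epsilon$.*

### d. The non-linear problem

Suppose that $\|\mathcal F(0)\|\le C\theta$. By (16), there is a radius $\theta_1>0$, independent of $\epsilon$ and $\sigma$, such that $h\mapsto h-\mathcal L_\epsilon^{-1}\mathcal F(h)$ is a contraction of the ball $\|h\|\le\theta_1$ when $\theta$ is small. So $\mathcal F$ has exactly one zero in this ball, and

$$\|h\|\le C\|\mathcal F(0)\| .\tag{27}$$

It remains to prove that $V=0$. All operations now refer to $g=\bar g+h$. The equation $\mathcal F_1=0$ gives $E_{AB}=\nabla_{(A}V_{B)}-\frac12g_{AB}\nabla^CV_C$. The Bianchi identity then gives

$$\nabla^2V_A+R_{AB}V^B=0 .\tag{28}$$

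From $\mathcal F_2=\mathcal F_3=0$ and the Gauss identity,

$$K_{\mu\nu}-K\gamma_{\mu\nu}=\epsilon\big(\mathcal R_{\mu\nu}-\tfrac12\mathcal R\gamma_{\mu\nu}\big)+(3\sigma+\epsilon E_{nn})\gamma_{\mu\nu}.$$

The Codazzi identity turns this into $E_{n\mu}=\epsilon D_\mu E_{nn}$. The equation $\mathcal F_4=0$ reads $V_n=\epsilon E_{nn}$, so $E_{n\mu}=D_\mu V_n$. Expressing $E_{n\mu}$ and $E_{nn}$ through $V$, we find on $\Sigma$

$$(\nabla_nV)_\mu=D_\mu V_n+K_{\mu\nu}V^\nu,\qquad(\nabla_nV)_n=2E_{nn}+D^\mu V_\mu+KV_n .\tag{29}$$

Consequently,

$$V^A\nabla_nV_A=2\epsilon E_{nn}^2+D^\mu(V_nV_\mu)+KV_n^2+K_{\mu\nu}V^\mu V^\nu .$$

Contract (28) with $V^A$ and integrate by parts. The terms at infinity vanish, because $V=O(\rho^{-\delta}\lambda^{-1})$ and $\nabla V=O(\rho^{-\delta}\lambda^{-2})$. We obtain

$$\int_M\big(|\nabla V|^2-R_{AB}V^AV^B\big)+\int_\Sigma\big(2\epsilon E_{nn}^2+KV_n^2+K_{\mu\nu}V^\mu V^\nu\big)=0 .\tag{30}$$

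We also have

$$\int_M\lambda^{-2}|V|^2+\int_\Sigma\lambda^{-1}|V|^2\le C\,I,\qquad I\equiv\int_M\big(|\nabla V|^2+4k^2|V|^2\big).\tag{31}$$

For $k>0$ the bulk term is bounded trivially. For $k=0$ the bound is Hardy's inequality for the function $|V|$. It follows from the positive supersolution (17), which has zero normal derivative on $\Sigma$, and from the equivalence of $g$ and $g_0$. The boundary term is bounded by the trace inequality in a collar of width proportional to $\lambda$.

By (11) and (27), $R_{AB}+4k^2g_{AB}=O(\theta\lambda^{-2})$ and $K_{\mu\nu}=O(\theta\lambda^{-1})$. Since $\epsilon\ge0$, equations (30) and (31) give $I\le C\theta I$. Hence $V=0$ for small $\theta$. Then $\mathcal F_1=0$ is equation (3), the Gauss identity gives $Q=\mathcal R$, and $\mathcal F_2=0$ is equation (4).

*If $\bar g$ satisfies (11) and $\|\mathcal F(0)\|\le C\theta$, then for small $\theta$ there is an exact invariant solution $g=\bar g+h$ of (3) and (4), with $h$ bounded by (27).*

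## 4. Black Hole Solutions with a Regular Bulk

### a. First solution: vanishing cosmological constants

Let $k=\sigma=0$. Moving a brane through the bulk is known to generate an induced curvature term [21]. This suggests displacing the brane from the equator of (7).

For some $c>0$, the region $0\le y<c\rho$ carries Gaussian normal coordinates, in which $g_0=dy^2+\gamma(y)$. By the reflection symmetry of the double, $\gamma(y)$ is even in $y$. The tangential components of (3) read

$$\partial_yK_{\mu\nu}=\mathcal R_{\mu\nu}+2K_{\mu\alpha}K^\alpha_\nu-KK_{\mu\nu}.\tag{32}$$

Multiply $\partial_y$ by a cutoff function of $y/\rho$ which equals one near $\Sigma$. The flow of this vector field for time $\epsilon$ maps $M$ onto $M\setminus\{y<\epsilon\}$. Let $\bar g$ be the pull-back of $g_0$ by this map. It satisfies (11).

The metric $\bar g$ is Ricci flat, so $\mathcal F_1$, $\mathcal F_3$ and $\mathcal F_4$ vanish at $h=0$. The remaining component is

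$$\mathcal F_2(0)=2\Big[K_{\mu\nu}-y\,\mathcal R_{\mu\nu}+\frac y6\,Q\gamma_{\mu\nu}\Big]_{y=\epsilon}.$$

The bracket is odd in $y$, and by (32) its first derivative vanishes at $y=0$. Taylor's theorem on the rescaled balls gives $\mathcal F_2(0)=O(\epsilon^3\rho^{-4})$, with the corresponding bounds on derivatives. Section 3 therefore provides an exact solution with $\|h\|\le C\epsilon^3$.

Its brane metric is $\gamma(0)+\epsilon^2\mathcal R_{\mu\nu}(0)+O(\epsilon^3\rho^{-3/2})$. At $y=0$ the Ricci eigenvalues are $(r_0^2/\rho^4)(1,1,-1,-1)$. With $e=\epsilon^2r_0^2/\rho^4$ we obtain, up to that error,

$$ds^2_{(4)}=(1+e)\Big(-f\,dt^2+\frac{d\rho^2}f\Big)+(1-e)\rho^2d\Omega_2^2 .\tag{33}$$

To this order the area radius is $r=\rho(1-e/2)$, and $dr/d\rho=1+3e/2$. Substituting in $B=(1+e)f$ and $AB=(1+e)^2(dr/d\rho)^{-2}$ gives

$$B=1-\frac{r_0^2}{r^2}+\frac{r_c^2r_0^2}{4r^4}+\Delta_1,\qquad AB=1-\frac{r_c^2r_0^2}{4r^4}+\Delta_2,\tag{34}$$

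$$|\Delta_1|+|\Delta_2|\le C\Big(\frac{r_c}{r_0}\Big)^3\Big(\frac{r_0}r\Big)^{3/2}.\tag{35}$$

The bound holds down to the horizon. Indeed, $AB=\gamma_{\tau\tau}/|dr|^2$ is there a ratio of two functions which vanish quadratically in the proper distance, and $h$ is controlled in $C^m$.

*Let $\Lambda_4=\Lambda_5=0$ and $m\ge4$. There is a number $c_0>0$ such that, whenever $0<r_c<c_0r_0$, equations (3) and (4) have a static, $O(3)$-symmetric, asymptotically flat solution with a regular $S^3$ horizon of temperature $1/(2\pi r_0)$. Its Riemannian section is of class $C^m$ up to the brane and at the horizon. Its curvature is bounded outside the horizon and decays in every direction of the bulk. Its brane metric is given by (34) and (35).*

The horizon meets the brane at $r_h^2=r_0^2-r_c^2/4+O(r_c^3/r_0)$. In the doubled bulk its area is $\mathcal A_5=2\pi^2r_0^3-4\pi r_0^2r_c+O(r_c^3)$. The entropy of the theory (1) is $2\pi(\mathcal A_5+4\pi r_cr_h^2)/\kappa_5^2$. The brane term makes up for the missing bulk area, so the entropy agrees with that of the Tangherlini black hole of the same temperature through order $r_c^2$.

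### b. Second solution: negative bulk cosmological constant

Let $k>0$. The tension and the induced term now change the position of the brane at infinity, and $\bar g$ must incorporate this change exactly.

Let $g_{AdS}$ be the metric (7) with $\mu_0=0$, on the region of large $\rho$. In terms of the distance $y$ from the equator, given by $\sinh ky=k\rho\sin\chi$, it reads $dy^2+\cosh^2(ky)\,\hat\gamma$. Here $\hat\gamma$ has constant curvature $-k^2$. The metric

$$g_*=dy^2+\cosh^2\!\big(k(y+y_0)\big)\,\hat\gamma,\qquad y\ge0,\tag{36}$$

solves (3). It solves (4) at $y=0$ if

$$k\tanh ky_0+\frac{\epsilon k^2}{\cosh^2ky_0}+\sigma=0 .\tag{37}$$

For small $\theta$, equation (37) has a root $y_0=O(\theta)$. The tensor

$$g_*-g_{AdS}=\Big(\frac{\cosh^2k(y+y_0)}{\cosh^2ky}-1\Big)\big(g_{AdS}-dy^2\big)$$

is then uniformly $O(\theta)$, together with all its derivatives. Let $\zeta(\rho)$ be a cutoff which vanishes near the horizon and equals one for large $\rho$, and take

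$$\bar g=g_0+\zeta(\rho)\,(g_*-g_{AdS}).\tag{38}$$

This metric satisfies (11), and $\mathcal F(0)=O(\theta)$ on compact sets.

Where $\zeta=1$ we have $\bar g=g_*+(g_0-g_{AdS})$, and $g_0-g_{AdS}=O(\rho^{-4})$ with all derivatives. There $\mathcal F(0)$ is a smooth local function of the metric and of the parameters $\epsilon,\sigma$. It vanishes if $g_0-g_{AdS}$ is replaced by zero, since $g_*$ is a solution. It also vanishes for $\theta=0$, since $g_0$ is then a solution. It is therefore bounded by the product of the two small quantities, that is, $\mathcal F(0)=O(\theta\rho^{-4})$ with all derivatives. As $\delta<4$, we get $\|\mathcal F(0)\|\le C\theta$, and section 3 applies.

*Let $\Lambda_5=-6k^2<0$, $m\ge4$ and $2k^2r_0^2\ne1$. There is a number $c_0>0$, depending only on $kr_0$ and $m$, with the following property. Whenever $r_c\ge0$ and $r_c/r_0+|\sigma|r_0<c_0$, equations (3) and (4) have a static, $O(3)$-symmetric solution with a regular $S^3$ horizon of temperature (8). Its Riemannian section is of class $C^m$ up to the brane and at the horizon. Its curvature is bounded outside the horizon, and it approaches the vacuum (36) as $O(\rho^{-10/3})$.*

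No relation between the couplings is required, so these solutions exist on an open set of $(r_c,\Lambda_4,\Lambda_5)$. The case $r_c=0$ gives localized black holes on a Karch–Randall brane [3] of small tension.

The brane is asymptotically $AdS_4$, with curvature $\beta=-k^2/\cosh^2ky_0$. For $r_c>0$, eliminating $y_0$ from (37) and writing $\alpha=2/r_c$ gives

$$\beta=\frac{\Lambda_4}3+\frac{\alpha^2}2-\frac\alpha{2\sqrt3}\sqrt{4\Lambda_4-2\Lambda_5+3\alpha^2}.$$

This agrees with the constant in the Schwarzschild-$(A)dS_4$ brane metric quoted in [1].

### c. Local uniqueness and the condition $AB=1$

In either case, let $g'$ be any invariant solution of (3) and (4) on $M$ with $|g'-\bar g|_{m+3,0}\le\theta_2$. We show that it can be brought into our gauge when $\theta$ and $\theta_2$ are small.

Let $\xi$ be an invariant vector field tangent to $\Sigma$, which is small in the norm

$$\|\xi\|=|\xi|_{m+1,-1}+\epsilon\,\big|\xi|_\Sigma\big|_{m+2,-2}.$$

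Since $\Sigma$ is totally geodesic for $g_0$, the map $\phi=\exp_{g_0}\xi$ is a diffeomorphism of $M$. Put $h'=\phi^*g'-\bar g$. The three extra derivatives of $g'$ make $\xi\mapsto h'$ a $C^1$ map into $\mathcal X_\epsilon^m$, with uniformly Lipschitz derivative.

The map $\xi\mapsto(V(h'),Z(h'))$, with values measured in the norm $|V|_{m-1,1}+|Z|_{m,0}$, is $O(\theta_2)$ at $\xi=0$. Its derivative differs by $O(\theta+\theta_2+\|\xi\|)$ from the operator

$$\xi\mapsto\Big((\mathring\nabla^2-4k^2)\xi,\ \ (\mathring\nabla_n+\epsilon\mathring D^2)\xi_\mu\Big),\qquad\xi_n|_\Sigma=0 .\tag{39}$$

For $\epsilon=0$ this operator has index zero, by the argument of section 3b with the barrier $\lambda\rho^{-\delta}$. Its kernel is trivial by the maximum principle. For $\epsilon>0$ its flat version consists of one Dirichlet problem and four copies of (24). The construction of section 3c therefore gives an inverse which is uniformly bounded for small $\epsilon$.

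By the contraction principle there is $\xi=O(\theta_2)$ with $V(h')=Z(h')=0$. The metric $\bar g+h'$ solves (3) and (4), so $\mathcal F(h')=0$. If $\theta_2$ is small, then $\|h'\|\le\theta_1$, and the uniqueness in section 3d gives $h'=h$.

For the first family, (34) and (35) show that $AB\to1$ at infinity, while $AB<1$ at $r=2r_0$ once $r_c/r_0$ is small and non-zero. So $AB$ is not constant, and no rescaling of $t$ makes it equal to one.

*Up to isometry, each solution of sections 4a and 4b is the only invariant solution of its temperature with $|g'-\bar g|_{m+3,0}\le\theta_2$, where $\theta_2>0$ is independent of $r_c$ and $\sigma$. For $\Lambda_4=\Lambda_5=0$ and small $r_c/r_0>0$, no brane metric with $AB=1$ has a bulk in this neighbourhood of the Tangherlini geometry. This applies in particular to the metrics of [1, 7, 8].*

The same conclusion can be expressed through the electric part $\mathsf E_{\mu\nu}$ of the Weyl tensor. In [1] the condition $AB=1$ leads to $\mathsf E^r_r=\mathsf E^t_t$. For $k=0$ the contracted Gauss equation is $\mathsf E_{\mu\nu}=KK_{\mu\nu}-K_{\mu\alpha}K^\alpha_\nu-\mathcal R_{\mu\nu}$. At order $r_c^2$ the quadratic terms cancel in $\mathsf E^r_r-\mathsf E^t_t$. Using $\mathcal R^r_r-\mathcal R^t_t=(rA)^{-1}\,d\ln(AB)/dr$, we find

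$$\mathsf E^r_r-\mathsf E^t_t=-\frac{r_c^2r_0^2}{r^6}\Big(1-\frac{r_0^2}{r^2}\Big)+O\big(r_c^3/r_0^5\big).\tag{40}$$

This is the relation which the regular bulk imposes in place of the closure assumption.

## 5. Conclusions

We have shown that the induced gravity theory (1) contains static black holes which are localized on the brane and regular throughout the bulk outside their horizon. They solve the five-dimensional equations exactly, with no assumption on the Weyl term and no matter in the bulk. They exist for all sufficiently large horizons when the cosmological constants vanish, and on an open set of couplings when $\Lambda_5<0$.

In the asymptotically flat case the solution has a simple description. Up to terms of order $(r_c/r_0)^3$, it is the Tangherlini black hole with an equatorial slab of thickness $r_c$ removed and the two faces identified. The condition $g_{tt}=-g_{rr}^{-1}$ holds at orders $r_c^0$ and $r_c^1$, and fails at order $r_c^2$. We have not excluded that a metric of [1] bounds a regular bulk far from the Tangherlini geometry.

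The method has definite limits. The constant $c_0$ has not been computed. The first family lies in the five-dimensional regime, so it does not describe black holes with $r_0\ll r_c$, which are the astrophysical ones if $r_c$ is of cosmological size. The second family does not reach the Randall–Sundrum value of the tension. The self-accelerating branch, rotation and dynamical stability have not been treated.
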